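\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm d}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Porous medium equation with a non-decreasing constraint]{An elementary proof of local solvability for a porous medium equation with a non-decreasing constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Akagi and Melchionna on local strong solutions, and on their life-span, for the Cauchy--Neumann problem for $\partial_t\beta(u)=(\Delta u+\gamma(u))_+$. Solutions are obtained from an explicit Euler scheme in which the Laplacian is replaced by its Yosida approximation. Along this scheme, the negative part of the discrete counterpart of $\Delta u+\gamma(u)$ is non-increasing at every point. This fact both bounds the multiplier of the constraint and identifies its limit. Only linear elliptic theory and Rellich's theorem are needed, and the growth conditions on $\gamma$ and the concavity of $\beta$ can be dropped.
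\end{abstract}

\maketitle

\section{Introduction}

Damage does not heal, and models in Damage Mechanics often express this by keeping only the positive part of the force that drives the damage variable. An example is the \emph{porous medium equation with a blow-up term and a non-decreasing constraint},
\begin{equation}\label{pde}
\partial_t w=\big(\Delta w^m+w^q\big)_+\quad\text{in }\Omega\times(0,\infty),
\end{equation}
where $\Omega\subset\mathbb R^d$ is a smooth bounded domain. For $m=q$ and $d=1$, the model is due to Barenblatt and Prostokishin~\cite{BP}, and it was analyzed by Bertsch and Bisegna~\cite{BB}. Akagi~\cite{Ak} proved local solvability for $m=q$ in any dimension. Akagi and Melchionna~\cite{AM} then removed the restriction $m=q$.

With $u=w^m$, equation \eqref{pde} takes the form $\partial_t\beta(u)=(\Delta u+\gamma(u))_+$ for increasing functions $\beta$ and $\gamma$. As in~\cite{AM}, we introduce a multiplier $\xi$ and consider the Cauchy--Neumann problem $(P)$:
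\begin{alignat}{2}
\partial_t\beta(u)+\xi&=\Delta u+\gamma(u)\quad&&\text{in }\Omega\times(0,\infty),\label{eq}\\
\xi&\in\partial I_{[0,+\infty)}(\partial_t u)\quad&&\text{in }\Omega\times(0,\infty),\label{xi}\\
\partial_\nu u&=0&&\text{on }\partial\Omega\times(0,\infty),\nonumber\\
u|_{t=0}&=u^0&&\text{in }\Omega.\nonumber
\end{alignat}
Here $\partial I_{[0,+\infty)}$ is the subdifferential of the indicator function of $[0,+\infty)$, so that \eqref{xi} means
\begin{equation}\label{compl}
\partial_t u\ge0,\qquad \xi\le0,\qquad \xi\,\partial_t u=0 .
\end{equation}

The main theorem of~\cite{AM} provides a local strong solution of $(P)$, $L^q$-bounds for $\xi$, and two-sided bounds for the life-span. Its proof, the only one we know in this generality, uses two approximations. A viscous term is added first. The viscous problem is then solved by a non-convex minimization at each time step, together with a regularity theory for obstacle problems (see~\cite{AK,Ak}). Since uniqueness of the viscous solutions is not known, a variational comparison principle is developed in order to bound them. Finally, in each of the two limits, the multiplier is identified by a monotonicity argument resting on a lower semicontinuity lemma from~\cite{Ak}.

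The purpose of this paper is to prove the whole theorem without these tools. We use the single recursion
\begin{equation}\label{intro-scheme}
\beta(u_{n+1})=\beta(u_n)+\tau(F_n)_+,\qquad F_n:=\Delta_\vep u_n+\gamma(u_n),
\end{equation}
where $\Delta_\vep$ is the Yosida approximation of the Neumann Laplacian and $\vep$ is a suitable multiple of the time step $\tau$. Each step is explicit, up to one linear elliptic equation. The key observation is the pointwise inequality
\[
(F_{n+1})_-\le(F_n)_- .
\]
It bounds the discrete multiplier $-(F_n)_-$ in terms of the initial datum. It also shows that this multiplier vanishes wherever $u_n\ne u^0$. Unlike $\xi\,\partial_tu=0$, the relation $\xi\,(u-u^0)=0$ contains no derivative, so it passes to the limit directly, and it implies the former. The result is stated in Section~\ref{S:result}. The recursion is estimated in Section~\ref{S:approx}, the limit is taken in Section~\ref{S:conv}, and the life-span is treated in Section~\ref{S:life}.

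Several ingredients come from earlier work. Without the positive part and the source term, \eqref{intro-scheme} is the resolvent form of the scheme of Berger, Brezis and Rogers~\cite{BBR}; see~\cite{MNV} for energy estimates. Enforcing a unilateral constraint by truncation after a linear step goes back at least to Berger~\cite{Be} and his collaborators. Kimura and Negri~\cite{KN} used it for a non-decreasing constraint, and for $\beta(s)=s$ and $\gamma=0$ our recursion is their truncation scheme. That the constraint can be traded for the fixed obstacle $u^0$ was found by Akagi and Efendiev~\cite[Theorem 5.1]{AE} for the Allen--Cahn equation (see also~\cite{KN}). The ODE barrier below is the one of~\cite{AM}, and our key inequality is a pointwise counterpart of the monotonicity of $L^q$-norms of the multiplier proved there. Dividing by the source term, as in Section~\ref{S:life}, is a familiar device in blow-up problems. Our contribution is the pointwise inequality for \eqref{intro-scheme} and the resulting proof, which uses no result from these papers.

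\bigskip\noindent
{\bf Notation.} We write $(s)_\pm:=\max\{\pm s,0\}$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\Omega)$. Relations between functions hold almost everywhere. Let
\[
D:=\{v\in H^2(\Omega)\colon\partial_\nu v=0\text{ on }\partial\Omega\},
\]
a closed subspace of $H^2(\Omega)$. We use the following standard facts (see~\cite[Chapters 7 and 9]{Br}). The Laplacian with domain $D$ is self-adjoint and non-positive in $L^2(\Omega)$, and
\begin{equation}\label{ell}
\|v\|_{H^2(\Omega)}\le C(\|v\|+\|\Delta v\|)\quad\text{for }v\in D.
\end{equation}
For $\vep>0$, set
\[
J_\vep:=(I-\vep\Delta)^{-1},\qquad \Delta_\vep:=\Delta J_\vep=\frac{J_\vep-I}{\vep}.
\]
Then $J_\vep$ is a symmetric contraction of $L^2(\Omega)$ with $(J_\vep g,g)\ge0$. Moreover, $J_\vep g\to g$ in $L^2(\Omega)$ as $\vep\to0$, and $\Delta_\vep v=J_\vep\Delta v$ for $v\in D$. Finally,
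\begin{equation}\label{order}
J_\vep1=1,\qquad J_\vep g\ge0\ \text{ if }\ g\ge0;
\end{equation}
the second property follows by testing $v-\vep\Delta v=g$ with $(v)_-$.

\section{Assumptions and main result}\label{S:result}

We work under the following hypotheses.
\begin{description}
\item[(A1)] The function $\gamma$ is continuous, non-decreasing and positive on $(0,+\infty)$.
\item[(A2)] The initial datum satisfies $u^0\in D\cap L^\infty(\Omega)$ and $u^0\ge\delta$ for some $\delta>0$.
\item[(A3)] The function $\beta$ belongs to $C^1((0,+\infty))$, and $\beta'>0$.
\end{description}
We put $M:=\|u^0\|_{L^\infty(\Omega)}$ and, for $a>0$,
\begin{equation}\label{That}
\hat T(a):=\int_a^{+\infty}\frac{\beta'(r)}{\gamma(r)}\,\d r
=\int_{\beta(a)}^{\beta(+\infty)}\frac{\d b}{\gamma\circ\beta^{-1}(b)}\in(0,+\infty].
\end{equation}

\begin{remark}[Assumptions]
These hypotheses are implied by those of~\cite{AM}, where in addition $\gamma$ has Sobolev-subcritical power growth and $\beta'$ is non-increasing. The function $\hat T$ is also the one of~\cite{AM}. There the upper limit $\beta(+\infty)$ is written as $+\infty$, and the two integrals in \eqref{That} are identified at the end of Section~5.
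\end{remark}

The notion of solution is that of~\cite{AM}.

\begin{definition}[Strong solution]\label{D:sol}
A positive function $u$ on $\Omega\times(0,T)$ is a \emph{strong solution} of $(P)$ on $[0,T]$ if:
\begin{enumerate}
\item[(i)] $u\in W^{1,2}(0,T;L^2(\Omega))$, $u$ is weakly continuous from $[0,T]$ to $H^1(\Omega)$, $\beta(u)\in W^{1,2}(0,T;L^2(\Omega))$, and $\Delta u\in L^2(0,T;L^2(\Omega))$;
\item[(ii)] $u(t)\in D$ for a.e.\ $t\in(0,T)$, $\partial_tu\ge0$, and $u(0)=u^0$;
\item[(iii)] \eqref{eq} and \eqref{xi} hold a.e.\ in $\Omega\times(0,T)$ for some $\xi\in L^\infty(0,T;L^2(\Omega))$.
\end{enumerate}
We denote by $T_{\max}$ the supremum of all $T>0$ for which such a solution exists.
\end{definition}

The next statement contains the main theorem of~\cite{AM}.

\begin{theorem}[Local solutions of $(P)$ and their life-span]\label{main}
Assume {\bf (A1)--(A3)}. For every $T\in(0,\hat T(M))$, problem $(P)$ has a bounded strong solution on $[0,T]$ such that
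\begin{equation}\label{xi-bound}
-\big(\Delta u^0+\gamma(u^0)\big)_-\le\xi\le0\quad\text{a.e.\ in }\Omega\times(0,T).
\end{equation}
In particular, if $(\Delta u^0+\gamma(u^0))_-\in L^q(\Omega)$ with $2<q<+\infty$, then $\xi\in L^\infty(0,T;L^q(\Omega))$, and if this holds with $q=+\infty$, then $\xi\in L^\infty(\Omega\times(0,T))$. Moreover,
\begin{equation}\label{life}
0<\hat T(M)\le T_{\max}\le\frac1{|\Omega|}\int_\Omega\hat T(u^0(x))\,\d x\le\hat T(\delta).
\end{equation}
\end{theorem}

\begin{remark}[Global existence]
The integrand $\beta'/\gamma$ is bounded on $[\delta,M]$. Hence \eqref{life} shows that $T_{\max}=+\infty$ if and only if $\hat T(\delta)=+\infty$.
\end{remark}

Sections~\ref{S:approx}--\ref{S:life} contain the proof of Theorem~\ref{main}.

\section{Solutions for approximate problems}\label{S:approx}

Fix $T\in(0,\hat T(M))$ and define $z\colon[0,T]\to[M,+\infty)$ by
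\[
\int_M^{z(t)}\frac{\beta'(r)}{\gamma(r)}\,\d r=t.
\]
Then $z$ is increasing, $z(0)=M$ and $\partial_t\beta(z)=\gamma(z)$. Put $K:=z(T)$, and let $c>0$ and $L$ be the minimum and the maximum of $\beta'$ on $[\delta,K]$, so that
\begin{equation}\label{bilip}
c\,(s-r)\le\beta(s)-\beta(r)\le L\,(s-r)\quad\text{for }\delta\le r\le s\le K.
\end{equation}
For $N\in\mathbb N$, set
\[
\tau:=T/N,\qquad \vep:=\tau/c,\qquad J:=J_\vep .
\]
Starting from $u_0:=u^0$, we define recursively
\begin{equation}\label{scheme}
F_n:=\frac{Ju_n-u_n}{\vep}+\gamma(u_n),\qquad
\beta(u_{n+1})=\beta(u_n)+\tau(F_n)_+,
\end{equation}
and we write $d_n:=u_{n+1}-u_n$. From now on, $C$ denotes constants independent of $N$.

\begin{proposition}[Uniform estimates]\label{P:est}
The recursion \eqref{scheme} defines $u_1,\dots,u_N\in L^\infty(\Omega)$, and
\begin{gather}
\delta\le u^0\le u_1\le\dots\le u_N\le K,\label{e:sup}\\
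(F_n)_-\le(F_0)_-\quad\text{and}\quad(F_n)_-\,(u_n-u^0)=0\quad\text{for }0\le n\le N,\label{e:mult}\\
\sum_{n=0}^{N-1}\tau\Big\|\frac{d_n}{\tau}\Big\|^2
+\max_{0\le n\le N}\Big(\|\nabla Ju_n\|^2+\frac1\vep\|u_n-Ju_n\|^2\Big)\le C.\label{e:energy}
\end{gather}
\end{proposition}

We prove the three assertions in this order.

\subsection{Uniform bounds}
Let $z_n:=z(n\tau)$. Since $\gamma(z(\cdot))$ is non-decreasing, we have $\tau\gamma(z_n)\le\beta(z_{n+1})-\beta(z_n)$. Suppose that $n<N$ and $\delta\le u_n\le z_n$, which is true for $n=0$. Then $Ju_n\le z_n$ by \eqref{order}. Using $\tau/\vep=c$ and \eqref{bilip}, we get
\[
\tau F_n\le c\,(z_n-u_n)+\tau\gamma(z_n)\le\beta(z_{n+1})-\beta(u_n).
\]
The right-hand side is non-negative, so it also bounds $\tau(F_n)_+$. Thus $\beta(u_n)+\tau(F_n)_+$ lies between $\beta(u_n)$ and $\beta(z_{n+1})$. Hence $u_{n+1}$ is well defined and $u_n\le u_{n+1}\le z_{n+1}$. By induction, \eqref{e:sup} follows.

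Now \eqref{bilip} and \eqref{scheme} give $c\,d_n\le\tau(F_n)_+$, that is,
\begin{equation}\label{step}
0\le d_n\le\vep\,(F_n)_+ .
\end{equation}
In particular, $d_n=0$ wherever $F_n\le0$.

\subsection{Estimate for the multiplier}
By \eqref{order} we have $Jd_n\ge0$, and by {\bf (A1)} we have $\gamma(u_{n+1})\ge\gamma(u_n)$. Therefore \eqref{step} yields
\[
F_{n+1}=F_n+\frac{Jd_n-d_n}{\vep}+\gamma(u_{n+1})-\gamma(u_n)
\ge F_n-(F_n)_+=-(F_n)_- .
\]
Hence $(F_{n+1})_-\le(F_n)_-$, which gives the first part of \eqref{e:mult}. It also shows that, if $F_n(x)<0$, then $F_k(x)<0$ for all $k\le n$. In that case $d_k(x)=0$ for all $k<n$, and so $u_n(x)=u^0(x)$. This is the second part of \eqref{e:mult}.

\subsection{Energy estimate}
Let $E(g):=-\frac12(\Delta_\vep g,g)$ for $g\in L^2(\Omega)$. Writing $g=Jg-\vep\Delta Jg$ and integrating by parts, we find
\begin{equation}\label{E}
2E(g)=\|\nabla Jg\|^2+\frac1\vep\|g-Jg\|^2 .
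\end{equation}
Also, $2E(g)=\vep^{-1}(g-Jg,g)\le\vep^{-1}\|g\|^2$. By \eqref{step}, $F_nd_n=(F_n)_+d_n\ge d_n^2/\vep$. Since $\Delta_\vep$ is symmetric, it follows that
\begin{align*}
E(u_{n+1})-E(u_n)&=-(\Delta_\vep u_n,d_n)+E(d_n)\\
&=-(F_n,d_n)+(\gamma(u_n),d_n)+E(d_n)
\le-\frac{\|d_n\|^2}{2\vep}+\gamma(K)\int_\Omega d_n .
\end{align*}
We sum over $n$ and use $1/\vep=c/\tau$ and \eqref{e:sup}. For $0\le k\le N$, this gives
\[
\frac c2\sum_{n=0}^{k-1}\tau\Big\|\frac{d_n}\tau\Big\|^2+E(u_k)\le E(u^0)+K\gamma(K)|\Omega| .
\]
Finally, $2E(u^0)=-(J\Delta u^0,u^0)\le\|\Delta u^0\|\,\|u^0\|$. In view of \eqref{E}, we obtain \eqref{e:energy}, and Proposition~\ref{P:est} is proved.\qed

\section{Existence of a local solution to $(P)$}\label{S:conv}

Let $Q:=\Omega\times(0,T)$. Denote by $u_\tau$ and $w_\tau$ the piecewise affine functions of time that equal $u_n$ and $\beta(u_n)$, respectively, at $t=n\tau$. Set $\bar u_\tau(t):=u_n$ and $\bar\xi_\tau(t):=-(F_n)_-$ for $n\tau\le t<(n+1)\tau$. Since $(F_n)_+-(F_n)_-=F_n$, the recursion \eqref{scheme} reads
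\begin{equation}\label{eq-tau}
\partial_tw_\tau+\bar\xi_\tau=\Delta J\bar u_\tau+\gamma(\bar u_\tau)\quad\text{in }Q.
\end{equation}

\subsection{Passage to the limit}
By \eqref{e:sup}, \eqref{e:energy} and \eqref{bilip}, the functions $u_\tau$, $w_\tau$ and $Ju_\tau$ are bounded in $W^{1,2}(0,T;L^2(\Omega))$, and $Ju_\tau$ is bounded in $L^\infty(0,T;H^1(\Omega))$. The same estimates give
\begin{gather*}
\|u_\tau-Ju_\tau\|_{L^2(Q)}\le C\sqrt\tau,\\
\|u_\tau-\bar u_\tau\|_{L^2(Q)}+\|w_\tau-\beta(\bar u_\tau)\|_{L^2(Q)}\le C\tau .
\end{gather*}
In particular, $Ju_\tau$ is bounded in $H^1(Q)$. By Rellich's theorem, a subsequence converges in $L^2(Q)$ to some $u$ as $N\to\infty$. Then $u_\tau$, $\bar u_\tau$ and $J\bar u_\tau$ also converge to $u$ in $L^2(Q)$. Since $\delta\le\bar u_\tau\le K$ and $\beta,\gamma$ are continuous, we have $\delta\le u\le K$, and
\[
w_\tau\to\beta(u),\qquad\gamma(\bar u_\tau)\to\gamma(u)\quad\text{in }L^2(Q).
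\]

By {\bf (A2)},
\begin{equation}\label{F0}
F_0=J_\vep\Delta u^0+\gamma(u^0)\to\Delta u^0+\gamma(u^0)\quad\text{in }L^2(\Omega).
\end{equation}
Hence $\bar\xi_\tau$ is bounded in $L^2(Q)$ by \eqref{e:mult}. So is $\Delta J\bar u_\tau$ by \eqref{eq-tau}, and thus $J\bar u_\tau$ is bounded in $L^2(0,T;D)$ by \eqref{ell}. Along a further subsequence, we therefore have
\begin{alignat*}{2}
u_\tau\to u,\quad w_\tau&\to\beta(u)\quad&&\text{weakly in }W^{1,2}(0,T;L^2(\Omega)),\\
J\bar u_\tau&\to u&&\text{weakly in }L^2(0,T;D),\\
\bar\xi_\tau&\to\xi&&\text{weakly in }L^2(Q)
\end{alignat*}
for some $\xi$. Consequently, \eqref{eq-tau} passes to the limit and gives \eqref{eq}. The relations $u_\tau(0)=u^0$ and $\partial_tu_\tau\ge0$ are preserved as well. Moreover, $u$ belongs to $L^\infty(0,T;H^1(\Omega))\cap C([0,T];L^2(\Omega))$, so it is weakly continuous with values in $H^1(\Omega)$. Thus (i) and (ii) of Definition~\ref{D:sol} hold.

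\subsection{Identification of the multiplier}
By \eqref{e:mult}, we have $-(F_0)_-\le\bar\xi_\tau\le0$. Together with \eqref{F0}, this gives \eqref{xi-bound} in the limit, and in particular $\xi\in L^\infty(0,T;L^2(\Omega))$. Again by \eqref{e:mult}, and because $\bar u_\tau$ converges strongly,
\[
\int_Q\xi\,(u-u^0)=\lim_{\tau\to0}\int_Q\bar\xi_\tau\,(\bar u_\tau-u^0)=0 .
\]
Since $\xi\le0$ and $u\ge u^0$, we infer that $\xi=0$ a.e.\ on $\{u>u^0\}$. On the remaining set $\{u=u^0\}$, we have $\partial_tu=0$ a.e., because the weak derivatives of $u-u^0\in H^1(Q)$ vanish a.e.\ on its zero set. Hence $\xi\,\partial_tu=0$ a.e.\ in $Q$, and \eqref{compl} holds. Thus $u$ is a bounded strong solution on $[0,T]$ satisfying \eqref{xi-bound}.

\section{Estimates for the life-span}\label{S:life}

Since $T<\hat T(M)$ was arbitrary, Section~\ref{S:conv} shows that $T_{\max}\ge\hat T(M)$. For the upper bound, we first note that
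\begin{equation}\label{sign}
\int_\Omega\frac{\Delta v}{\gamma(v)}\ge0\quad\text{for all }v\in D\text{ with }v\ge\delta .
\end{equation}
Indeed, the functions $g_k(s):=k\int_s^{s+1/k}\d r/\gamma(r)$ are $C^1$, Lipschitz and non-increasing on $[\delta,+\infty)$. They take values in $(0,1/\gamma(\delta)]$ and converge pointwise to $1/\gamma$. Green's formula gives
\[
\int_\Omega g_k(v)\,\Delta v=-\int_\Omega g_k'(v)\,|\nabla v|^2\ge0,
\]
and \eqref{sign} follows by dominated convergence.

Now let $u$ be \emph{any} strong solution of $(P)$ on an interval $[0,S]$, not necessarily a bounded one. For a.e.\ $x\in\Omega$, the function $u(x,\cdot)$ is absolutely continuous and non-decreasing on $[0,S]$. Hence $u\ge u^0\ge\delta$ and $\partial_t\beta(u)=\beta'(u)\,\partial_tu$. Dividing \eqref{eq} by $\gamma(u)\ge\gamma(\delta)$ and using $\xi\le0$, we get
\[
1+\frac{\Delta u}{\gamma(u)}\le\frac{\beta'(u)}{\gamma(u)}\,\partial_tu .
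\]
We integrate over $\Omega\times(0,S)$ and apply \eqref{sign} to $u(t)$ for a.e.\ $t$. This yields
\[
S\,|\Omega|\le\int_\Omega\int_{u^0(x)}^{u(x,S)}\frac{\beta'(r)}{\gamma(r)}\,\d r\,\d x
\le\int_\Omega\hat T(u^0(x))\,\d x\le|\Omega|\,\hat T(\delta).
\]
Taking the supremum over $S$, we obtain \eqref{life}. Theorem~\ref{main} is proved.\qed

\end{document}
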